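\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb P^{1}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\TT{\mathbb T}
\newcommand\oo{\mathfrak o}
\newcommand\pp{\mathfrak p}
\newcommand\ee{\mathbf e}
\newcommand\mA{\mathcal A}
\newcommand\mL{\mathcal L}
\newcommand\mM{\mathcal M}
\newcommand\mR{\mathcal R}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[A simply connected rigid Calabi--Yau threefold]
{A simply connected rigid Calabi--Yau threefold with Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
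\maketitle

\section{Introduction}
\label{sec:intro}

A classical way to obtain a rigid Calabi--Yau threefold is to
compactify a family of abelian surfaces over a modular curve. Schoen
\cite{Schoen} did this for the self--fibre products of the rational
elliptic surfaces with four semistable fibres. Related examples fibred
by K3 surfaces are studied in \cite{DHNT}. The Picard numbers of these
threefolds are large. A rigid Calabi--Yau threefold has $h^{1,2}=0$ and
Euler number $2h^{1,1}$, so the Picard number $h^{1,1}$ determines all
its Hodge numbers, and it is natural to ask how small it can be.

Very small Hodge numbers are usually reached by dividing by a free
action of a finite group (see the tables in \cite{CCM}). In this way
Braun \cite{Braun} obtained $(h^{1,1},h^{1,2})=(1,1)$, and Freitag and
Salvati Manni \cite{FSM} obtained $(2,0)$; see also \cite{Freitag}.
Such quotients are never simply connected. The abelian surface
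fibrations of Picard number two found by Gross and Popescu \cite{GP}
include simply connected ones, but they have $h^{1,2}=2$. As far as we
know, it has been open whether a simply connected Calabi--Yau threefold
can have Hodge numbers $(2,0)$.

Our aim is to construct such a threefold (Theorem~\ref{thm:main}). It
is smooth and projective, and it is fibred by abelian surfaces over the
modular curve $X_0(7)$. Hence the least Picard number of a simply
connected rigid Calabi--Yau threefold is one or two. We do not decide
whether one occurs; a threefold with a fibration cannot attain it.

We shall modify the square of the universal elliptic curve in three
ways. A twist by a character of order six gives a smooth model over the
elliptic points and leaves only one invariant polarization. A change of
the lattice makes all fibres irreducible, but creates a fundamental
group of order seven. Finally we cut the threefold in two and reglue it
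by a torsion section, which kills this group and preserves the Hodge
numbers. Over the cusps we use Mumford's construction \cite{Mumford}.
The regluing is a Tate--Shafarevich twist as in Kodaira's theory of
elliptic surfaces \cite{Kodaira}. That isogenies of abelian fibrations
change the fundamental group of a Calabi--Yau threefold is known from
\cite{GPav,Schnell}.

\section{Twisted Kuga threefolds}
\label{sec:kuga}

We work over $\CC$. A \emph{Calabi--Yau threefold} is a smooth
projective threefold $X$ with trivial canonical bundle and
$H^1(\mathcal O_X)=0$. By Serre duality $H^2(\mathcal O_X)=0$ as well.
We write $\ee(t)=\exp(2\pi it)$.

Let $K=\QQ(\omega)$ with $\omega^2+\omega+1=0$, and put
\[
\oo=\ZZ[\omega],\qquad \varpi=2-\omega,\qquad \pp=\varpi\oo ,
\]
so that $7\oo=\pp\bar\pp$. Reduction modulo $\pp$ maps $\oo^*$
isomorphically onto $(\ZZ/7)^*$. Let $\psi$ be the inverse map. Then
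$\psi(-1)=-1$ and
\begin{equation}\label{eq:psi}
\psi(d)\equiv d \pmod{\pp},\qquad d\,\psi(d)\equiv 1\pmod{\bar\pp}.
\end{equation}
The space $K_\CC=K\otimes_\QQ\CC$ is a complex vector space of
dimension two. Elements of $K$ act on it through the first factor, and
complex numbers through the second. A unit $u\in\oo^*$ acts with
eigenvalues $u,\bar u$, hence with determinant $1$. Let $Q(x)=x\bar x$
be the norm form and $B(x,y)=Q(x+y)-Q(x)-Q(y)$. We extend $Q$ to a
complex quadratic form on $K_\CC$.

The groups $\SL_2(\ZZ)$ and $\oo^2$ act on $\HH\times K_\CC\times\CC$ by
\begin{align*}
\smat abcd:\ (\tau,z,\xi)&\longmapsto
\Big(\frac{a\tau+b}{c\tau+d},\ \frac z{c\tau+d},\
\ee\Big(\frac{c\,Q(z)}{c\tau+d}\Big)\xi\Big),\\
(x,y):\ (\tau,z,\xi)&\longmapsto
\big(\tau,\ z+x\tau+y,\ \ee(-Q(x)\tau-B(x,z))\,\xi\big).
\end{align*}
This is the usual action of the Jacobi group of the even positive
definite lattice $(\oo,B)$. The units of $\oo$ act by multiplying $z$.
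They preserve $Q$, commute with $\SL_2(\ZZ)$ and normalize $\oo^2$.

Put $\Gamma=\Gamma_0(7)$. We let $\gamma=\smat abcd\in\Gamma$ act by
the above formula \emph{followed by multiplication of $z$ by
$\psi(d)$}. Then $-1$ acts trivially. Conjugation by $\gamma$ acts on
the translations, and so on $V=K^2$, by
\begin{equation}\label{eq:action}
\gamma\cdot(x,y)=\psi(d)\,(dx-cy,\ ay-bx).
\end{equation}

For a $\Gamma$--stable subgroup $\Lambda\subset\oo^2$ of finite index
we define four lattices in $K$:
\begin{align*}
N_\infty&=\{y:(0,y)\in\Lambda\},& P_\infty&=\{x:(x,y)\in\Lambda\},\\
N_0&=\{x:(x,0)\in\Lambda\},& P_0&=\{7y:(x,y)\in\Lambda\}.
\end{align*}
Stability under $\smat1101$ and $\smat1071$ gives
$P_\infty\subset N_\infty$ and $P_0\subset N_0$. Put
\[
m_\infty=[N_\infty:P_\infty],\qquad m_0=[N_0:P_0].
\]
We shall call $\Lambda$ \emph{admissible} if
\begin{enumerate}
\item the index of $\Lambda$ in $\oo^2$ is prime to $3$,
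\item $N_\infty$ and $N_0$ are ideals of $\oo$.
\end{enumerate}

The curve $X_0(7)\cong\PP$ has two cusps $\infty$ and $0$, of widths
$1$ and $7$. It has two elliptic points of order three and none of
order two. Let $U$ be the complement of these four points. Dividing by
$\Lambda\rtimes\Gamma/\{\pm1\}$ we get a smooth family $Y^\circ\to U$
of abelian surfaces
\[
A_\tau=K_\CC/\{x\tau+y:(x,y)\in\Lambda\}
\]
with monodromy \eqref{eq:action}. The third coordinate $\xi$ defines a
line bundle $\mL$ on $Y^\circ$. It is ample on the fibres because $Q$
is positive definite.

\begin{theorem}\label{thm:Y}
If $\Lambda$ is admissible, then $Y^\circ\to U$ extends to a fibration
$Y_\Lambda\to\PP$ with a section, whose total space is a Calabi--Yau
threefold with
\[
h^{1,1}=m_\infty+m_0,\qquad h^{1,2}=0 .
\]
\end{theorem}

We first construct $Y_\Lambda$ as a compact complex manifold. The
theorem will then follow from Lemmas~\ref{lem:can}, \ref{lem:proj}
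and~\ref{lem:hodge}. The four missing fibres are supplied as follows.

\medskip
\noindent(1) \textbf{The cusps.}
At $\infty$ put $h=1$, $N=N_\infty$, $P=P_\infty$. At $0$ we first
change coordinates by the untwisted action of $\smat0{-1}10$, which
replaces a lattice vector $(x,y)$ by $(-y,x)$, and put $h=7$, $N=N_0$,
$P=P_0$. In both cases $q=\ee(\tau/h)$ is a coordinate on a small disc
$\Delta$ around the cusp, and
\[
N=\{y:(0,y)\in\Lambda\},\qquad P=\{hx:(x,y)\in\Lambda\}.
\]
Let $\TT=K_\CC/N$, an algebraic torus with cocharacter lattice $N$.
Over $\Delta\setminus\{0\}$ the family is the quotient of
$(\Delta\setminus\{0\})\times\TT$ by $\Lambda/(0\oplus N)\cong P$. The
class of $(x,y)$ acts as multiplication by the value of the cocharacter
$hx$ at $q$ and by the torsion point $y\in\TT$.

As $N$ is an ideal of $\oo$, it is the vertex set of a tiling of
$N\otimes\RR$ by equilateral triangles. Place this tiling at height one
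in $(N\oplus\ZZ)\otimes\RR$. The cones over its cells define a smooth
toric variety, locally of finite type, which is covered by charts
$\CC^3$ with $q=t_1t_2t_3$. Let $\mathcal T$ be its part over $\Delta$.
The fibre $q=0$ is a union of divisors $D_n$, $n\in N$, each a toric
del Pezzo surface of degree six. The action of $P$ extends to
$\mathcal T$, and $(x,y)$ maps $D_n$ to $D_{n+hx}$.

This action is free and properly discontinuous, and the quotient is
proper over $\Delta$. This is Mumford's construction \cite{Mumford};
for its analytic form see \cite{Nakamura}. (The factors $y$ lie in the
compact subtorus of $\TT$, so they affect neither discontinuity nor
properness.) We glue in $\mathcal T/P$. Its central fibre has
$m=[N:P]$ irreducible components. It is stratified by torus orbits, of
which $2m$ are points, so its Euler number is $2m$. The zero section
extends across $\Delta$ and meets the image of $D_0$.

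\medskip
\noindent(2) \textbf{The action at an elliptic point.}
Let $\tau_0\in\HH$ be fixed by $\gamma=\smat abcd\in\Gamma$ of order
three. Then $\zeta=c\tau_0+d$ is a primitive cube root of unity. From
$a+d=-1$ and $ad\equiv1\pmod 7$ we see that $u=\psi(d)$ has order
three. Let $\mA$ be the family of the $A_\tau$ over a small disc with
coordinate $s=(\tau-\tau_0)/(\tau-\bar\tau_0)$. Let $A$ be its central
fibre and $g$ the automorphism of $\mA$ induced by $\gamma$.

The map $g$ multiplies $s$ by $\zeta^{-2}=\zeta$. On the tangent space
of $A$ it acts as $u/\zeta$, with eigenvalues $1$ and $\zeta$. So its
fixed locus $Z\subset A$ is a union of translates of an elliptic curve.
Near a point of $Z$ there are coordinates $(s,v,w)$ with
\begin{equation}\label{eq:local}
g(s,v,w)=(\zeta s,\zeta v,w).
\end{equation}

We claim that $Z$ is connected. Its group of components is
$H^1(\langle g\rangle,\Lambda)$. This group is killed by $3$, so by
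admissibility we may assume $\Lambda=\oo^2$. Then $A=C\otimes\oo$ with
$C=\CC/(\ZZ\tau_0+\ZZ)$. Write its points as $p_1+p_2u$ with
$p_i\in C$. Such a point is fixed if and only if $-p_2=\zeta p_1$ and
$p_1-p_2=\zeta p_2$. The first equation implies the second, so
$Z\cong C$, which proves the claim.

Let $E\subset A$ be the elliptic curve $(g-1)A$. The map $g$ preserves
every coset of $E$ and has three fixed points on it. Thus $Z\cdot E=3$,
and $A/\langle g\rangle$ is a $\PP$--bundle over the elliptic curve
$A/E$.

\medskip
\noindent(3) \textbf{Blow--up and quotient.}
Let $\beta:\tilde\mA\to\mA$ be the blow--up of $Z$, with exceptional
divisor $R$, and let $\tilde A\cong A$ be the strict transform of $A$.
By \eqref{eq:local} the fixed locus of $g$ on $\tilde\mA$ is the
divisor $R$. Hence $\tilde\mA/\langle g\rangle$ is smooth. Its central
fibre is supported on a copy of $R$ and on the ruled surface
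$G=\tilde A/\langle g\rangle$. The pullback of $G$ is $\tilde A$, and
$\tilde A+R$ is the divisor of $s$. For a ruling $\ell$ of $G$ we
therefore get
\[
3\,G\cdot\ell=\tilde A\cdot E=-R\cdot E=-3 .
\]

\medskip
\noindent(4) \textbf{Contraction.}
By the theorem of Fujiki and Nakano \cite{FN}, a divisor in a complex
manifold which is a $\PP$--bundle, and whose normal bundle has degree
$-1$ on the rulings, is the exceptional divisor of the blow--up of a
complex manifold along a submanifold. We contract $G$ onto $A/E$ in
this way and glue in the resulting manifold. Its central fibre is the
image of $R$, so it is irreducible. The map from $R$ onto this fibre is
finite. It sends the curve $R\cap\tilde A\cong Z$ onto $A/E$ and is
bijective between the complements of these curves. Since $R$ is ruled
over an elliptic curve, the fibre has Euler number $0$. The zero
section of $\mA$ is $g$--invariant, so it induces a section over the
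disc with coordinate $s^3$.

\medskip
This defines a compact complex manifold $Y_\Lambda$, together with a
map to $\PP$ and a zero section.

\begin{lemma}\label{lem:can}
The manifold $Y_\Lambda$ carries a nowhere vanishing holomorphic
$3$--form $\Omega$. Over $U$ this form is invariant under translations
by local sections.
\end{lemma}

\begin{proof}
The space of cusp forms of weight $4$ for $\Gamma$ has dimension one.
Let $f$ be a generator. It vanishes at both cusps. It also vanishes at
both elliptic points, because $f(\tau_0)=\zeta^4f(\tau_0)$. As $\Gamma$
has index $8$, the valence formula allows
$4\cdot8/12=1+1+\frac13+\frac13$ zeros. Hence these zeros are simple,
in $q$ and in $s$ respectively, and there are no others.

Let $z_1,z_2$ be linear coordinates on $K_\CC$. Since $\psi(d)$ has
determinant $1$, the form
\[
\Omega=f(\tau)\,d\tau\wedge dz_1\wedge dz_2
\]
descends to $Y^\circ$. It has no zeros there, and it is translation
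invariant. Near a cusp it is a unit times $q$ times the invariant
volume form of the torus $\CC^*\times\TT$. In each toric chart this is
a unit times $dt_1\wedge dt_2\wedge dt_3$.

Near a point of $Z$ it is a $g$--invariant unit times
$s\,ds\wedge dv\wedge dw$. In the charts $v=sv'$ and $s=vs'$ of the
blow--up the latter form becomes
\[
\tfrac13\,d(s^3)\wedge dv'\wedge dw\qquad\text{and}\qquad
\tfrac13\,s'\,ds'\wedge d(v^3)\wedge dw .
\]
So the divisor of $\Omega$ on $\tilde\mA/\langle g\rangle$ is $G$.
After the contraction $\Omega$ has neither zeros nor poles outside a
curve, and therefore none at all.
\end{proof}

We shall twice use the following standard fact. A compact complex
manifold with a holomorphic map to $\PP$ is projective if it has a line
bundle which is ample on every fibre.

\begin{lemma}\label{lem:proj}
The line bundle $\mL^{21}$ extends to a line bundle $\mM$ on
$Y_\Lambda$ which is ample on every fibre. In particular $Y_\Lambda$ is
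projective.
\end{lemma}

\begin{proof}
Consider a cusp. The pullback of $\mL$ to
$(\Delta\setminus\{0\})\times\TT$ is trivialized by $\xi$, and $(x,y)$
acts on it with the factor $\ee(-Q(x)\tau-B(x,z))$. This factor is a
toric monomial, and its order along $D_n$ is
\[
-hQ(x)-B(x,n)=\tfrac1h\big(Q(n)-Q(n+hx)\big).
\]
Hence the action on $\mL^{21}$ extends to $\mathcal O_{\mathcal T}(D)$,
where
\[
D=\frac{21}h\sum_{n\in N}Q(n)\,D_n .
\]
This gives an extension of $\mL^{21}$ to $\mathcal T/P$. A compact
toric curve in $\mathcal T$ corresponds to an edge $n_1n_2$ of the
tiling. Let $n_3,n_4$ be the other vertices of the two adjacent
triangles. Then $n_1+n_2=n_3+n_4$, and the degree of $D$ on the curve
is $21/h$ times
\[
Q(n_3)+Q(n_4)-Q(n_1)-Q(n_2)
=\tfrac12\big(Q(n_3-n_4)-Q(n_1-n_2)\big).
\]
This is positive, as $Q(n_3-n_4)=3Q(n_1-n_2)$. So $D$ is ample on each
toric surface $D_n$. These surfaces map finitely onto the components of
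the central fibre, so the extension is ample on that fibre.

Now consider an elliptic point. The bundle $\mL$ is defined on all of
$\mA$ and is $g$--linearized. Since $g$ acts trivially on the fibres of
$\beta^*\mL^{21}$ over $R$, this bundle descends to a line bundle
$\mM'$ on $\tilde\mA/\langle g\rangle$. Put
$k=\mM'\cdot\ell=7\,\mL\cdot E>0$. Then $\mM'(kG)$ has degree zero on
the rulings of $G$, so it descends under the contraction. This is the
required extension. Its pullback to $R$ is
\[
\beta^*\mL^{21}(k\tilde A)|_R\cong\beta^*\mL^{21}(-kR)|_R .
\]
The conormal bundle of $Z$ in $\mA$ is an extension of $\mathcal O_Z$
by $\mathcal O_Z$. Hence $-R|_R$ is nef, and it has degree one on the
rulings of $R\to Z$. As $\mL$ has positive degree on $Z$, the displayed
bundle is ample. Since $R$ maps finitely onto the central fibre, the
extension is ample on that fibre.
\end{proof}

We state the computation of the Hodge numbers in a form which also
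applies in the next section.

\begin{lemma}\label{lem:hodge}
Let $\pi:X\to\PP$ be a smooth projective threefold with trivial
canonical bundle. Assume that $X$ is isomorphic to $Y_\Lambda$ locally
over $\PP$, and that the monodromy on the first homology of the smooth
fibres is \eqref{eq:action}. Then $X$ is a Calabi--Yau threefold with
$h^{1,1}=m_\infty+m_0$ and $h^{1,2}=0$.
\end{lemma}

\begin{proof}
Let $j:U\to\PP$ be the inclusion and $\mR^i=(R^i\pi_*\QQ)|_U$. This is
the local system attached to $\bigwedge^iV^*$. The decomposition
theorem \cite{BBD} gives
\[
R\pi_*\QQ\cong\bigoplus_i j_*\mR^i[-i]\oplus\bigoplus_i\mathcal S^i[-i],
\]
where the sheaves $\mathcal S^i$ are supported on $\PP\setminus U$ and
$\mathcal S^i$ is dual to $\mathcal S^{6-i}$. The fibres have dimension
two, so $\mathcal S^i=0$ unless $2\le i\le4$. Comparing stalks in
degree four, we see that at each point the stalks of $\mathcal S^4$ and
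$\mathcal S^2$ have dimension one less than the number of components of
the fibre.

The representation $V$ is $\QQ^2\otimes_\QQ K$. The group $\Gamma$ acts
on the first factor through the standard representation (up to
duality), and on the second through $\psi$. The subgroup $\Gamma_1(7)$
acts trivially on $K$ and is Zariski dense in $\SL_2$. So $V$ has no
invariants or coinvariants, and $j_*\mR^1$ has no $H^0$ or $H^2$. Each
of the four local monodromies fixes a subspace of dimension two.
Therefore
\[
\chi(\PP,j_*\mR^1)=4\,e(U)+4\cdot2=0,
\]
and $H^1(j_*\mR^1)=0$. Next,
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^2V=\big(\Sym^2\QQ^2\otimes\bigwedge^2_\QQ K\big)\oplus
\big(\bigwedge^2\QQ^2\otimes\Sym^2_\QQ K\big).
\end{equation}
The first summand has no invariants. The second has a one--dimensional
space of invariants, because a rotation of order three preserves only
one binary quadratic form up to scalars. Hence $b_1(X)=0$, so $X$ is a
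Calabi--Yau threefold, and
\begin{align*}
h^{1,1}=b_2(X)&=h^2(\PP,\QQ)+h^1(j_*\mR^1)+h^0(j_*\mR^2)+h^0(\mathcal S^2)\\
&=1+0+1+(m_\infty-1)+(m_0-1).
\end{align*}
Only the fibres over the cusps contribute to the Euler number, so
$e(X)=2(m_\infty+m_0)$. From $e(X)=2(h^{1,1}-h^{1,2})$ we get
$h^{1,2}=0$.
\end{proof}

This proves Theorem~\ref{thm:Y}. It remains to find lattices for which
$m_\infty$ and $m_0$ are small.

\begin{lemma}\label{lem:lattices}
Every subgroup $\Lambda$ with
$7\oo\oplus\pp\subset\Lambda\subset\pp\oplus\oo$ is $\Gamma$--stable.
\end{lemma}

\begin{proof}
Let $x\in\pp$ and $y\in\oo$. Using \eqref{eq:psi}, $7\mid c$ and
$ad\equiv1\pmod7$ we get
\[
\psi(d)(dx-cy)\equiv x\pmod{7\oo},\qquad
\psi(d)(ay-bx)\equiv y\pmod{\pp}.
\]
So $\gamma\cdot(x,y)-(x,y)$ lies in $7\oo\oplus\pp$.
\end{proof}

The three lattices in the table below are therefore $\Gamma$--stable.
Their indices in $\oo^2$ are powers of $7$, and the table shows that
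they are admissible. For the last row note that $\varpi$ generates
$\pp/7\oo\cong\ZZ/7$ and that $1$ generates $\oo/\pp\cong\ZZ/7$.

\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{||l||c|c|c|c||c|c||c|c||}
\hline\hline
Lattice&$N_\infty$&$P_\infty$&$N_0$&$P_0$&$m_\infty$&$m_0$&$h^{1,1}$&$e$\\
\hline\hline
$\Lambda_1=\oo\oplus\oo$&$\oo$&$\oo$&$\oo$&$7\oo$&1&49&50&100\\
\hline
$\Lambda_2=7\oo\oplus\pp$&$\pp$&$7\oo$&$7\oo$&$7\pp$&7&7&14&28\\
\hline
$\Lambda_3=\Lambda_2+\ZZ(\varpi,1)$&$\pp$&$\pp$&$7\oo$&$7\oo$&1&1&2&4\\
\hline\hline
\end{tabular}
\end{center}

\begin{remark}\label{rem:etale}
The threefold $Y_{\Lambda_3}$ has the Hodge numbers we want, but it is
not simply connected. Indeed, it is the quotient of $Y_{\Lambda_2}$ by
translation by the section $(\varpi,1)$ of order seven, and this
translation acts freely. At the cusps this holds because both
threefolds are free quotients of the same $\mathcal T$. The fibre over
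an elliptic point maps onto $A/E$. The translation is nontrivial on
$A/E$, since the section passes through a fixed point of $g$ of order
seven, whereas the fixed points of $g$ on $E$ are killed by three.
\end{remark}

\section{A simply connected threefold with $h^{1,1}=2$}
\label{sec:twist}

Let $\Lambda$ be admissible and let $\lambda\in\Lambda$. We shall
reglue $Y_\Lambda$ in such a way that the loop $\lambda$ in a smooth
fibre becomes contractible.

\subsection{Regluing}
Distinct points of the imaginary axis in $\HH$ are not
$\Gamma$--equivalent, and none of them is an elliptic point of
$\Gamma$. So the closure of the image of this axis is an embedded arc
in $\PP$ which joins the two cusps and misses the elliptic points.
Write $\PP=\Delta_1\cup\Delta_2$, where $\Delta_1$ is a thin open disc
around the arc, $\Delta_2$ is an open disc, and
$W=\Delta_1\cap\Delta_2$ is an annulus contained in $U$.

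The monodromy $\gamma$ of $W$ is a product of two matrices
$\smat1{\pm1}01$ and $\smat10{\pm7}1$. It lies in $\Gamma_1(7)$ and has
trace $9$ or $-5$. Hence $\gamma-1$ is invertible on $V$. Put
\[
\mu=(\gamma-1)^{-1}\lambda\in V .
\]
The class of $\mu$ in $V/\Lambda$ is $\gamma$--invariant, so it defines
a holomorphic torsion section $\sigma$ of $Y_\Lambda$ over $W$. Let
$t_\sigma$ be the translation by $\sigma$. We define
$X_{\Lambda,\lambda}$ by gluing $Y_\Lambda|_{\Delta_1}$ and
$Y_\Lambda|_{\Delta_2}$ over $W$, identifying a point $p$ of the second
piece with the point $t_\sigma(p)$ of the first. This is a compact
complex manifold with a map to $\PP$.

\begin{lemma}\label{lem:X}
The manifold $X_{\Lambda,\lambda}$ is a Calabi--Yau threefold with
$h^{1,1}=m_\infty+m_0$ and $h^{1,2}=0$.
\end{lemma}

\begin{proof}
The form $\Omega$ is invariant under $t_\sigma$, so the canonical
bundle of $X_{\Lambda,\lambda}$ is trivial.

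Let $n$ be the order of $\sigma$. By the theorem of the square,
$t_\sigma^*\mM^n\otimes\mM^{-n}$ is trivial on every fibre over $W$. It
is therefore the pullback of a line bundle on $W$, and every
holomorphic line bundle on an annulus is trivial. So the two copies of
$\mM^n$ glue to a line bundle on $X_{\Lambda,\lambda}$. This bundle is
ample on every fibre, hence $X_{\Lambda,\lambda}$ is projective.

Translations act trivially on the homology of the fibres, so the
monodromy is still \eqref{eq:action}. Now apply Lemma~\ref{lem:hodge}.
\end{proof}

\subsection{The fundamental group}

\begin{lemma}\label{lem:pi}
The group $\pi_1(X_{\Lambda,\lambda})$ is a quotient of
\[
\Lambda/\big((N_0\oplus N_\infty)+\ZZ\lambda\big).
\]
\end{lemma}

\begin{proof}
Write $X=X_{\Lambda,\lambda}$, and let $X^\circ$ be its part over $U$.
The map $\pi_1(X^\circ)\to\pi_1(X)$ is surjective, and $\pi_1(X^\circ)$
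is an extension of $\pi_1(U)$ by the fundamental group $\Lambda$ of a
fibre. The group $\pi_1(U)$ is generated by loops around the four
punctures. Since $X$ has a local section through each singular fibre,
each of these loops has a lift which is contractible in $X$. Hence
$\Lambda\to\pi_1(X)$ is surjective. Its kernel is invariant under the
monodromy, so we need not keep track of base points.

Consider a cusp. For small $q\ne0$ the map from $\TT$ onto the fibre
over $q$ factors through the subset $\{|t_1t_2t_3|<\varepsilon\}$ of a
toric chart, and this subset is contractible. So $\pi_1(\TT)$ maps
trivially to $\pi_1(X)$. In the original coordinates $\pi_1(\TT)$ is
$0\oplus N_\infty$ at the cusp $\infty$ and $N_0\oplus0$ at the cusp
$0$. Thus $N_0\oplus N_\infty$ lies in the kernel.

Finally consider the torus bundle over the core circle of $W$, in the
coordinates of the first piece. Its universal cover is
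$(V\otimes\RR)\times\RR$. The deck group is generated by the
translations in $\Lambda$ and by
\[
\delta:(v,t)\longmapsto(\gamma v,\,t+1).
\]
The zero section of the first piece gives a loop which lifts to the
line $\{0\}\times\RR$, so it represents the conjugacy class of
$\delta$. The zero section of the second piece gives a loop which lifts
to $\{\mu\}\times\RR$. As $\gamma\mu-\lambda=\mu$, it represents the
conjugacy class of
\[
\delta':(v,t)\longmapsto(\gamma v-\lambda,\,t+1).
\]
Both loops are contractible in $X$, because the two sections extend
over $\Delta_1$ and $\Delta_2$ respectively. So $\delta$ and $\delta'$
map trivially to $\pi_1(X)$, and so does
$\delta\delta'^{-1}=\lambda$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a simply connected smooth projective threefold $X$ with
trivial canonical bundle and
\[
h^{1,1}(X)=2,\qquad h^{1,2}(X)=0,\qquad e(X)=4 .
\]
It has a fibration over $\PP$ whose smooth fibres are abelian surfaces
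and all of whose fibres are irreducible.
\end{theorem}

\begin{proof}
Take $X=X_{\Lambda_3,\lambda}$ with $\lambda=(\varpi,1)$. For
$\Lambda_3$ we have $m_\infty=m_0=1$, so all fibres are irreducible,
and Lemma~\ref{lem:X} gives the Hodge numbers. Moreover
$N_0\oplus N_\infty=7\oo\oplus\pp=\Lambda_2$ and
$\Lambda_2+\ZZ\lambda=\Lambda_3$. By Lemma~\ref{lem:pi} the threefold
$X$ is simply connected.
\end{proof}

\begin{remark}
The Ricci--flat metrics near a Ricci--flat K\"ahler metric on a
Calabi--Yau threefold depend on $h^{1,1}+2h^{1,2}$ real parameters
(\cite[Ch.~12]{Besse}). So $X$ is a closed simply connected manifold
with a Ricci--flat metric which, at fixed volume, deforms in only one
real direction.
\end{remark}

\section{The periods of the rigid threefolds}
\label{sec:periods}

The cusp form used in Lemma~\ref{lem:can} is, after normalization, the
newform
\[
f=q-q^2-2q^3-7q^4+16q^5+\cdots
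\]
of weight $4$ and level $7$. It determines the third rational
cohomology of all the threefolds constructed above.

\begin{lemma}
Let $\Lambda$ be admissible and $\lambda\in\Lambda$. Then
$H^3(X_{\Lambda,\lambda},\QQ)$ is isomorphic to the rational Hodge
structure attached to $f$.
\end{lemma}

\begin{proof}
Since $\psi(d)$ has determinant $1$, the first summand of
\eqref{eq:wedge} gives a direct summand $\mathcal V$ of $\mR^2$ which
is the symmetric square of the standard variation of Hodge structure.
By \cite[\S15]{Zucker} the group $H^1(\PP,j_*\mathcal V)$ is a
subquotient of $H^3(X_{\Lambda,\lambda},\QQ)$ as a Hodge structure. By
\cite[\S12]{Zucker} it is the Eichler--Shimura Hodge structure on the
cusp forms of weight $4$ for $\Gamma_0(7)$ and their conjugates. Both
spaces have dimension two.
\end{proof}

\begin{remark}
The form $f$ has been met on rigid Calabi--Yau threefolds before (see
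the introduction of \cite{Logan}), and we claim no novelty for its
occurrence. Being rigid, the threefold of Theorem~\ref{thm:main} has a
model over a number field. We have not determined its field of moduli.
\end{remark}

\end{document}
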